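\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Nonlocal regularity via a single barrier]{A short proof of H\"older and Harnack estimates for nonlocal minimizers and solutions:\\ an approach via a single barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of M.~Cozzi's theorems on local boundedness, H\"older continuity and the Harnack inequality for minimizers of nonlocal energies with discontinuous potentials, and for solutions of the related equations. Everything follows from one energy estimate, obtained by truncating at a barrier that blows up on the boundary of a ball. A differential inequality replaces De~Giorgi's iteration, and a pointwise inequality for the logarithm replaces the isoperimetric inequality. No hole filling, compactness argument or Krylov--Safonov covering is needed. The constants are uniform as $s\to1^-$, in every dimension and for every $p>1$.
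\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a short and self-contained proof of the interior regularity theorems for nonlocal variational problems established by M.~Cozzi in~\cite{C17}.

\subsection{Description of the main results}

Let $s\in(0,1)$ and $p>1$. The model problem concerns a local minimizer $u$ of
\[
(1-s)\iint\frac{|v(x)-v(y)|^p}{|x-y|^{n+sp}}\,dx\,dy+\int F(v(x))\,dx .
\]
The potential $F$ is bounded but may be discontinuous, so there need not be an Euler--Lagrange equation. The main result of~\cite{C17}, Theorem~2.4 there, states that $u$ is H\"older continuous, with an exponent and a constant that do not deteriorate as $s\to1^-$. It is the nonlocal counterpart of a theorem of M.~Giaquinta and E.~Giusti~\cite{GG82}. It comes with a local bound and a Harnack inequality~\cite[Theorems~2.3 and~2.5]{C17}.

We reprove these three theorems, for minimizers and solutions, with the same kernels and lower order terms. In~\cite{C17}, the stability as $s\to1^-$ requires $n>p$ for the local bound and $n\notin\{1,p\}$ for the Harnack inequality. These restrictions do not arise here.

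\subsection{Earlier proofs}

The proof in~\cite{C17} passes through fractional De~Giorgi classes. Minimizers and solutions are separately shown to satisfy a Caccioppoli inequality, the former by hole filling. Two De~Giorgi iterations follow. The growth lemma needs one argument for $s$ away from $1$ and another for $s$ near $1$, the latter based on an isoperimetric inequality proved by compactness. The Harnack inequality also uses the Krylov--Safonov covering lemma.

Shorter arguments are known when the constants may degenerate as $s\to1^-$. See Cozzi's survey~\cite{C19} and, for the fractional $p$-Laplace equation, the work of A.~Iannizzotto, S.~Mosconi and M.~Squassina~\cite{IMS16}. For that equation, F.~Cassanello, F.~G.~D\"uzg\"un and A.~Iannizzotto~\cite{CDI24} gave a proof by clustering. F.~Cassanello, S.~Ciani, B.~Majrashi and V.~Vespri~\cite{CCMV25} proved the Harnack inequality in homogeneous nonlocal De~Giorgi classes without a covering lemma. J.~Chaker, M.~Kim and M.~Weidner~\cite{CKW21} extended the scheme of~\cite{C17}, including its isoperimetric step, to non-standard growth. Recently, M.~Cozzi and T.~Sanz-Perela~\cite{CSP26} obtained an isoperimetric inequality for all $sp\ge1$, with constants depending on $s$.

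Our argument bypasses the De~Giorgi classes, and we make no claim about their general elements.

\subsection{Strategy of the proof}

We fix a function $\psi$ that equals $1$ on $B_3$ and blows up on $\partial B_4$, and compare $u$ with $\min\{u,t\psi\}$. Where $u>t\psi$, every negative power of the distance to $\partial B_4$ is bounded by a power of $u$. As a result, the energy of $(u-t\psi)_+$ is bounded by $\int_{\{u>t\psi\}}u^\lambda$, for a subcritical exponent $\lambda$. The right-hand side involves only the set where the truncation is positive. Hence there is no hole to fill and no sequence of shrinking balls, and Sobolev's inequality gives a differential inequality in the parameter. Integrating it yields both the local bound and the passage from measure information to pointwise information.

Next, for $u\ge0$, we add the same energy estimate over about $N$ dyadic levels. A pointwise inequality shows that the sum, which is $O(N)$, controls the energy of a truncation of $\log u$. If $u\le1$ and $u\ge2^N$ on two sets of definite measure, Poincar\'e's inequality gives $N^p\le CN$, so $N$ is bounded. This proves the growth lemma for all $s$ at once.

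Several ideas are borrowed. Truncation at non-constant levels, and the use of the cross term in the nonlocal energy, appear in the work of L.~Caffarelli, C.~H.~Chan and A.~Vasseur~\cite{CCV11}. Competitors of the form $\min\{u,\psi\}$ are familiar from density estimates~\cite{CC95,SV14}. Differential inequalities in the level are classical for global bounds~\cite[Chapter~2]{LU68}, and P.~Tilli~\cite{T06} used a differential inequality in place of iteration for interior estimates.

Logarithmic estimates go back to J.~Moser~\cite{M60}. For nonlocal problems they were obtained in~\cite{K09,DKP16} by testing the equation. Closest to ours is the estimate of E.~DiBenedetto and U.~Gianazza~\cite{DG16} for local De~Giorgi classes, from which C.~Klaus and N.~Liao~\cite{KL18} derived H\"older continuity.

After the growth lemma we adapt known arguments. These are the oscillation decay of~\cite{S06,K09}, the tail bound of~\cite{DKP14,C17}, and the choice of a weighted maximum point as in~\cite{KS80,DiB89,CS09}.

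\section{The setting and the main results}\label{mainsec}

Let $n\ge1$, $0<s_0\le s<1$ and $p>1$, and let $\Omega\subset\R^n$ be open and bounded. Set $p^*_s:=np/(n-sp)$ if $n>sp$, and $p^*_s:=+\infty$ otherwise. Let $K$ be a symmetric measurable kernel such that, almost everywhere,
\begin{equation}\label{K}
\Lambda^{-1}\chi_{\{|x-y|<r_0\}}K_0(x,y)\le K(x,y)\le\Lambda K_0(x,y),
\qquad K_0(x,y):=\frac{1-s}{|x-y|^{n+sp}},
\end{equation}
where $\Lambda\ge1$ and $r_0\in(0,+\infty]$. We abbreviate
\[
u_{xy}:=u(x)-u(y),\qquad d\mu:=K(x,y)\,dx\,dy,\qquad
\mathcal C_\Omega:=\R^{2n}\setminus(\R^n\setminus\Omega)^2 .
\]
A measurable function $u:\R^n\to\R$ belongs to $\W^{s,p}(\Omega)$ if $u|_\Omega\in L^p(\Omega)$ and $|u_{xy}|^pK_0\in L^1(\mathcal C_\Omega)$. It belongs to $L^{p-1}_s(\R^n)$ if
\[
\T(u):=(1-s)\int_{\R^n}\frac{|u(y)|^{p-1}}{(1+|y|)^{n+sp}}\,dy<+\infty ,
\]
and in that case we put
\[
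\Tail(u;z,r):=\left[(1-s)\,r^{sp}\int_{\R^n\setminus B_r(z)}\frac{|u(y)|^{p-1}}{|y-z|^{n+sp}}\,dy\right]^{\frac1{p-1}} .
\]

Let $F,f:\R^n\times\R\to\R$ be such that $F(\cdot,v)$ and $f(\cdot,v)$ are measurable whenever $v$ is. We consider a function $u\in L^{p-1}_s(\R^n)\cap\W^{s,p}(\Omega)$ of one of two kinds.

\begin{itemize}
\item[(a)] $u$ is a \emph{minimizer}. This means that $F(\cdot,u)\in L^1(\Omega)$ and that $\E(u)\le\E(v)$ whenever $v=u$ outside $\Omega$, where
\[
\E(v):=\frac1{2p}\iint_{\mathcal C_\Omega}|v_{xy}|^p\,d\mu+\int_\Omega F(x,v)\,dx .
\]
\item[(b)] $u$ is a \emph{weak solution}. This means that
\[
-\frac12\iint_{\R^{2n}}|u_{xy}|^{p-2}u_{xy}\,\varphi_{xy}\,d\mu=\int_\Omega f(x,u)\varphi\,dx
\]
for every $\varphi\in W^{s,p}(\R^n)$ with compact support in $\Omega$ and with $f(\cdot,u)\varphi\in L^1(\Omega)$.
\end{itemize}

\begin{theorem}[\bfseries Local boundedness]\label{boundthm}
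Let $q\ge1$ and $\max\{p,q\}<\lambda<p^*_{s_0}$. Suppose that, for a.e.\ $x\in\Omega$ and all $t\in\R$,
\[
|F(x,t)|\le d_1+d_2|t|^q\ \text{ in case (a)},\qquad
|f(x,t)|\le d_1+d_2|t|^{q-1}\ \text{ in case (b)}.
\]
Then $u\in L^\infty_{\rm loc}(\Omega)$. For $x_0\in\Omega$ and $0<R<\dist(x_0,\partial\Omega)/2$ we have
\[
\|u\|_{L^\infty(B_R(x_0))}\le C,
\]
where $C$ depends only on $n,s_0,p,q,\lambda,\Lambda,d_1,d_2,R,r_0$ and on upper bounds for $\|u\|_{L^\lambda(B_{2R}(x_0))}$ and $\Tail(u;x_0,2R)$.
\end{theorem}

The choice $s_0=s$ allows every $q<p^*_s$. The $L^\lambda$ norm is finite by Sobolev's embedding. When $n>sp$, H\"older's inequality lets us replace it by the $L^{p^*_s}$ norm.

In the next two theorems we assume that
\begin{equation}\label{locbd}
u\in L^\infty_{\rm loc}(\Omega),\ \text{ and $F$ (or $f$) is locally bounded in $t$, uniformly in $x\in\Omega$.}
\end{equation}
Given $B=B_{2R}(x_0)\Subset\Omega$, let $M_F$ be the least constant such that $|F(x,t)|\le M_F$ for a.e.\ $x\in B$ and all $t\in[\inf_Bu,\sup_Bu]$. Let $M_f:=\|f(\cdot,u)\|_{L^\infty(B)}$. We set
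\[
\F:=R^sM_F^{1/p}\ \text{ in case (a)},\qquad
\F:=R^{\frac{sp}{p-1}}M_f^{1/(p-1)}\ \text{ in case (b)}.
\]

\begin{theorem}[\bfseries H\"older continuity]\label{holthm}
Assume~\eqref{locbd}. There are $\alpha\in(0,1)$ and $C\ge1$, depending only on $n,s_0,p,\Lambda$, such that $u\in C^\alpha_{\rm loc}(\Omega)$ and
\[
[u]_{C^\alpha(B_R(x_0))}\le\frac C{R^\alpha}\Big(\|u\|_{L^\infty(B_{2R}(x_0))}+\Tail(u;x_0,2R)+\F\Big)
\]
for all $x_0\in\Omega$ and $0<R<\min\{r_0,\dist(x_0,\partial\Omega)\}/4$.
\end{theorem}

\begin{theorem}[\bfseries Harnack inequality]\label{harthm}
Assume~\eqref{locbd}, that $r_0=+\infty$, and that $u\ge0$ in $\Omega$. There is $C\ge1$, depending only on $n,s_0,p,\Lambda$, such that
\[
\sup_{B_R(x_0)}u\le C\Big(\inf_{B_R(x_0)}u+\Tail(u_-;x_0,R)+\F\Big)
\]
for all $x_0\in\Omega$ and $0<R<\dist(x_0,\partial\Omega)/2$.
\end{theorem}

These statements make explicit two conventions that are used in the proofs of~\cite{C17}. Both are necessary, as the following examples with $p=2$ and $K=K_0$ show.

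First, $u$ is taken to be locally bounded. In~\cite{C17} this is supplied by the boundedness theorem, or by Morrey's embedding if $n<sp$. It does not follow from local boundedness of $f$ alone. Indeed, for $0<\beta<n/2-s$, the function $|x|^{-\beta}$ is a weak solution in $B_1$, with $f$ a multiple of $|t|^{1+2s/\beta}$.

Second, the bound on the potential is written $\|F(\cdot,u)\|_{L^\infty}$ in~\cite{C17}, and it is applied there to competitors as well as to $u$. A bound on the graph of $u$ alone is not enough. By convexity, any $u\in C^\infty_c(\R^n)$ is a minimizer for $F(x,t)=M|t-u(x)|$ with $M$ large, and this potential vanishes on the graph. Our $M_F$ involves only values of $t$ in the range of $u$ on $B$.

\medskip

Sections~\ref{notsec} and~\ref{auxsec} contain notation and two elementary lemmas. Section~\ref{barsec} proves the barrier estimate. Section~\ref{almsec} derives H\"older and Harnack estimates for almost minimizers, and Section~\ref{appsec} deduces the three theorems. The only result we use without proof is the fractional Sobolev embedding~\eqref{embed}.

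\section{Notation}\label{notsec}

We write $B_r=B_r(0)$ and $t_\pm=\max\{\pm t,0\}$. Suprema, infima and oscillations are essential ones, and inequalities between functions hold almost everywhere. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n,s_0,p,\Lambda$, and on the exponent $\lambda$ where it is present. Note that $\T(1)\le C$.

Let $B$ be a ball and $u\in\W^{s,p}(B)$. For $w\in W^{s,p}(\R^n)$ vanishing outside $B$, define
\[
\I(u,w):=\iint_{\R^{2n}}\big(|u_{xy}|^p-|u_{xy}-w_{xy}|^p\big)\,d\mu .
\]
This is the interaction energy saved by passing from $u$ to $u-w$. The integral converges absolutely, since the integrand vanishes outside $\mathcal C_B$.

Whenever we rescale, by setting $\tilde u=a\,u(z+r\,\cdot)+b$ and $\tilde w=a\,w(z+r\,\cdot)$, we also replace $K$ by $r^{n+sp}K(z+rx,z+ry)$. The new kernel satisfies~\eqref{K} with $r_0/r$ in place of $r_0$, and
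\begin{equation}\label{scale}
\I(\tilde u,\tilde w)=|a|^p\,r^{sp-n}\,\I(u,w).
\end{equation}

\section{Two auxiliary results}\label{auxsec}

\begin{lemma}\label{numlem}
There are $c,C>0$, depending only on $p$, such that for all $a\ge0$ and $b\in\R$,
\[
c\,a(a+|b|)^{p-1}\le|a+b|^p-|b|^p+C\min\{a,b_-\}\,b_-^{p-1}.
\]
\end{lemma}

\begin{proof}
If $b\ge-a/3$, then $a+b-|b|\ge a/3$ and $a+b\ge(a+|b|)/2$. The claim follows from
\[
(a+b)^p-|b|^p\ge(a+b)^{p-1}(a+b-|b|).
\]
If $b<-a/3$, then $a(a+|b|)^{p-1}\le4^{p-1}ab_-^{p-1}$, and $|b|^p-|a+b|^p\le p\,ab_-^{p-1}$ by convexity. The claim follows because $a\le3\min\{a,b_-\}$.
\end{proof}

For a ball $B$, write $[g]_\sigma^p:=\iint_{B\times B}|g_{xy}|^p|x-y|^{-n-\sigma p}\,dx\,dy$. If $\sigma\in(0,1)$ and $\sigma p<n$, the Sobolev embedding~\cite[Theorem~6.7]{DPV12} states that
\begin{equation}\label{embed}
\|g\|^p_{L^{p^*_\sigma}(B)}\le C(n,\sigma,p,B)\big([g]_\sigma^p+\|g\|^p_{L^p(B)}\big).
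\end{equation}
The correct dependence on $s$ is due to J.~Bourgain, H.~Brezis and P.~Mironescu~\cite{BBM01,BBM02}. The subcritical form that we need has a short proof in the spirit of~\cite{BBM01}.

\begin{lemma}\label{soblem}
Let $B$ be $B_3$ or $B_4$, let $r_0\ge8$, and let $p<\lambda<p^*_{s_0}$. For $g\in W^{s,p}(B)$, set $E:=\iint_{B\times B}|g_{xy}|^p\,d\mu$. Then
\[
\iint_{B\times B}|g_{xy}|^p\,dx\,dy\le CE
\qquad\text{and}\qquad
\|g\|^p_{L^\lambda(B)}\le C\big(E+\|g\|^p_{L^p(B)}\big).
\]
\end{lemma}

\begin{proof}
Let $J(\tau)$ be the Lebesgue integral of $|g_{xy}|^p$ over $\{(x,y)\in B\times B:|x-y|<\tau\}$. Inserting the midpoint of $x$ and $y$ gives $J(2\tau)\le2^{n+p}J(\tau)$. Since $J$ is non-decreasing, $J(r)\le(2r/\tau)^{n+p}J(\tau)$ for $\tau\le r$. By Fubini's theorem,
\begin{equation}\label{layer}
[g]_s^p=(n+sp)\int_0^\infty\frac{J(\tau)}{\tau^{n+sp+1}}\,d\tau
\ge\frac{J(r)}{(2r)^{n+p}}\int_0^r\tau^{(1-s)p-1}\,d\tau
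=\frac{c\,J(r)}{(1-s)\,r^{n+sp}} .
\end{equation}
Thus $J(r)\le Cr^{n+sp}E$ by~\eqref{K}, and $r=8$ gives the first inequality.

As $J$ is constant on $[8,\infty)$, we also get $J(r)\le C\min\{r,1\}^{n+s_0p}E$ for all $r>0$. Let $\sigma:=n/p-n/\lambda$, so that $0<\sigma<s_0$ and $p^*_\sigma=\lambda$. The first identity in~\eqref{layer}, with $\sigma$ in place of $s$, gives $[g]_\sigma^p\le CE$. Now apply~\eqref{embed}.
\end{proof}

\section{A barrier estimate}\label{barsec}

Let $p<\lambda<p^*_{s_0}$. Our barrier is
\[
\psi:=\rho^{-\frac{n+p}{\lambda-p}}\ \text{ in }B_4,\qquad
\psi:=+\infty\ \text{ outside }B_4,\qquad
\text{where }\rho(x):=\min\{1,4-|x|\}.
\]
Thus $\psi\ge1$ everywhere and $\psi=1$ on $B_3$.

\begin{proposition}\label{barprop}
Let $r_0\ge8$ and $G\ge1$. Suppose that $u\in\W^{s,p}(B_4)$ satisfies $\T(u_+)\le G$ and
\begin{equation}\label{hyp}
\I(u,w)\le G\int_{\{w>0\}}u^\lambda\,dx
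\quad\text{for all $w\in W^{s,p}(\R^n)$ with $0\le w\le(u-1)_+\chi_{B_4}$.}
\end{equation}
\begin{itemize}
\item[(i)] For every $t\ge1$, the function $w:=(u-t\psi)_+$ belongs to $W^{s,p}(\R^n)$, and
\[
\iint_{\R^{2n}}\big(|w_{xy}|^p+|w_{xy}|\,|u_{xy}|^{p-1}\big)\,d\mu\le CG\int_{\{w>0\}}u^\lambda\,dx .
\]
\item[(ii)] There is $\varepsilon=\varepsilon(n,s_0,p,\lambda,\Lambda)>0$ such that
\[
\int_{B_4\cap\{u>1\}}u^\lambda\,dx\le\varepsilon\,G^{-\frac\lambda{\lambda-p}}
\quad\Longrightarrow\quad u\le2\ \text{ in }B_3 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Note that $u\in L^\lambda(B_4)$, by Lemma~\ref{soblem}.

(i) Let $x$ be such that $w(x)>0$. Then $x\in B_4$ and $u(x)>t\psi(x)\ge1$, so that
\[
\rho(x)^{-n-p}=\psi(x)^{\lambda-p}\le u(x)^{\lambda-p}.
\]
Let $D_x:=B_{\rho(x)/2}(x)\subset B_4$. The function $\rho$ is $1$-Lipschitz and is at least $\rho(x)/2$ on $D_x$. Hence
\[
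t|\psi_{xy}|\le C\,u(x)\,\frac{|x-y|}{\rho(x)}\qquad\text{for }y\in D_x .
\]
For $y\notin D_x$ we have $1+|y|\le5+|x-y|\le11|x-y|/\rho(x)$. Using also $\int_{D_x}|x-y|^pK_0\,dy\le C$, $\T(1)\le C$ and $\T(u_+)\le G$, we obtain
\begin{equation}\label{err}
\begin{aligned}
\int_{D_x}t^p|\psi_{xy}|^pK_0\,dy
&+\int_{\R^n\setminus D_x}\big(u(x)^p+u(x)u_+(y)^{p-1}\big)K_0\,dy\\
&\le CG\,u(x)^p\rho(x)^{-n-p}\le CG\,u(x)^\lambda .
\end{aligned}
\end{equation}

Let $P:=\{(x,y):w_{xy}>0\}$. On $P$ we have $w(x)>0$ and $w_{xy}\le u(x)$. If moreover $y\in D_x$, then $w_{xy}\le|u_{xy}|+t|\psi_{xy}|$. By~\eqref{err}, it follows that $w_{xy}^pK_0\in L^1(P)$. Thus $w\in W^{s,p}(\R^n)$, and~\eqref{hyp} applies to $w$.

Put $v:=u-w=\min\{u,t\psi\}$. For $(x,y)\in P$ we use Lemma~\ref{numlem} with $a=w_{xy}$ and $b=v_{xy}$, so that $a+b=u_{xy}$. Since $v(x)=t\psi(x)>0$, we have $b_-\le u_+(y)$, and also $b_-\le t|\psi_{xy}|$ if $y\in D_x$. Therefore
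\[
\min\{a,b_-\}\,b_-^{p-1}\le
\begin{cases}
t^p|\psi_{xy}|^p&\text{if }y\in D_x,\\
u(x)u_+(y)^{p-1}&\text{if }y\notin D_x.
\end{cases}
\]
The integrand of $\I(u,w)$ is symmetric in $(x,y)$ and vanishes where $w_{xy}=0$. So integration over $P$, together with~\eqref{err} and~\eqref{hyp}, gives
\[
c\iint_P a(a+|b|)^{p-1}\,d\mu\le\frac12\,\I(u,w)+CG\int_{\{w>0\}}u^\lambda\,dx
\le CG\int_{\{w>0\}}u^\lambda\,dx .
\]
As $a+|b|\ge\max\{w_{xy},|u_{xy}|\}$, claim (i) follows by symmetry.

(ii) For $\tau\in(0,1]$ set
\[
Y(\tau):=\int_{\{\tau u>\psi\}}u^\lambda\,dx,\qquad
\Phi(\tau):=\int_0^\tau Y(\tau')\,d\tau'=\int_{B_4}(\tau u-\psi)_+\,u_+^{\lambda-1}\,dx .
\]
Let $w:=(u-\psi/\tau)_+$. Since $w^p\le u^\lambda$ on $\{w>0\}$, part (i) and Lemma~\ref{soblem} give $\|w\|^p_{L^\lambda}\le CG\,Y(\tau)$. By H\"older's inequality, for a.e.\ $\tau$,
\[
\Phi(\tau)\le\|w\|_{L^\lambda}\,Y(\tau)^{1-\frac1\lambda}\le C\,G^{\frac1p}\,\Phi'(\tau)^{1+\kappa},
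\qquad\kappa:=\frac1p-\frac1\lambda>0 .
\]
Suppose that $\Phi(1/2)>0$. Then $\Phi^{\kappa/(1+\kappa)}$ is Lipschitz on $[1/2,1]$, with derivative at least $c\,G^{-1/(p(1+\kappa))}$. Integrating over this interval, we find
\[
\int_{B_4\cap\{u>1\}}u^\lambda\,dx\ge\Phi(1)\ge c\,G^{-\frac1{p\kappa}}=c\,G^{-\frac\lambda{\lambda-p}} .
\]
This is excluded if $\varepsilon<c$. Hence $\Phi(1/2)=0$, which means that $u\le2\psi$.
\end{proof}

\section{Almost minimizers}\label{almsec}

In this section we fix $\lambda\in(p,p^*_{s_0})$ depending only on $n$, $s_0$ and $p$.

\subsection{Definition and first consequences}

\begin{definition}\label{almdef}
Let $B$ be a ball of radius $r\le r_0/2$ and let $d\ge0$. A function $u\in L^{p-1}_s(\R^n)\cap\W^{s,p}(B)$, bounded in $B$, is an \emph{almost minimizer in $B$ with defect $d$} if
\[
\I(u,w)\le r^{-sp}\int_{\{w\ne0\}}\big(d^p+|w|^p\big)\,dx
\]
for every $w\in W^{s,p}(\R^n)$ that vanishes outside $B$ and satisfies $\inf_Bu\le u-w\le\sup_Bu$ in $B$.
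\end{definition}

Such a function is also an almost minimizer in every ball of radius $r'$ contained in $B$, with defect $(r'/r)^{s_0}d$. By~\eqref{scale}, translations and dilations of $\R^n$ preserve the defect, and $au+b$ has defect $|a|d$.

\begin{lemma}\label{levlem}
Let $u$ be an almost minimizer in $B_4$ with defect $d$, and suppose that $u\ge0$ in $B_4$. Let $k>0$ satisfy $d+\Tail(u_-;0,4)\le k\le\sup_{B_4}u$.
\begin{itemize}
\item[(i)] There is a function $w$ with $0\le w\le(k-u)_+$ in $\R^n$ and $w=(k-u)_+$ in $B_3$ such that
\[
\iint_{\R^{2n}}|w_{xy}|\,|u_{xy}|^{p-1}\,d\mu\le Ck^p .
\]
\item[(ii)] There is $\eta=\eta(n,s_0,p,\Lambda)>0$ such that, if $|B_4\cap\{u<k\}|\le\eta|B_4|$, then $u\ge k/2$ in $B_3$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $U:=3-2u/k$ is an almost minimizer in $B_4$ with defect $2$. It satisfies $\inf_{B_4}U\le1$ and $\sup_{B_4}U\le3$. Hence every perturbation allowed in~\eqref{hyp} is at most $2$ and is admissible in Definition~\ref{almdef}. So $U$ satisfies~\eqref{hyp} for any $G\ge2^{p+1}$. Moreover, $U_+\le3+2u_-/k$ gives $\T(U_+)\le C$. Thus Proposition~\ref{barprop} applies to $U$ with $G=C$.

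Its first part gives (i), with $w=\frac k2(U-\psi)_+$. Its second part gives (ii), because $\int_{B_4\cap\{U>1\}}U^\lambda\,dx\le3^\lambda|B_4\cap\{u<k\}|$.
\end{proof}

\subsection{H\"older continuity}

We begin with the growth lemma.

\begin{lemma}\label{growlem}
Let $u$ be an almost minimizer in $B_r(z)$ with defect $d$, and suppose that $u\ge0$ in $B_r(z)$. Let $h\ge0$ and $\gamma>0$ satisfy $|B_{3r/4}(z)\cap\{u\ge h\}|\ge\gamma|B_{3r/4}|$. Then
\[
h\le C\Big(\inf_{B_{r/2}(z)}u+\Tail(u_-;z,r)+d\Big),
\]
where $C$ depends also on $\gamma$.
\end{lemma}

\begin{proof}
We may take $B_r(z)=B_4$. By homogeneity, it suffices to show that $h\le C$ when the sum in parentheses is less than $1/2$. Let $N\ge1$ be any integer with $2^{N+1}\le h$. We must bound $N$.

We have $\sup_{B_3}u\ge h$, $\inf_{B_2}u<1/2$ and $\Tail(u_-;0,3)\le\Tail(u_-;0,4)$. So Lemma~\ref{levlem}(ii), rescaled to $B_3$ and used with $k=1$, shows that
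\begin{equation}\label{lowset}
|B_3\cap\{u<1\}|>\eta|B_3| .
\end{equation}

For $j=1,\dots,N+1$, let $w^j$ be the function given by Lemma~\ref{levlem}(i) for $k=2^j$. Set $\bar u:=\min\{\max\{u,1\},2^N\}$ and $g:=\log\bar u$. We claim that
\begin{equation}\label{logine}
|g_{xy}|^p\le C\sum_{j=1}^{N+1}2^{-jp}\,|w^j_{xy}|\,|u_{xy}|^{p-1}\qquad\text{for }x,y\in B_3 .
\end{equation}
We may suppose that $a:=\bar u(x)<b:=\bar u(y)$. Then $u(x)\le a<b\le u(y)$. Choose $j\in\{1,\dots,N+1\}$ with $2a\le2^j<4a$. We have $|u_{xy}|\ge b-a$ and
\[
w^j_{xy}=\min\{u(y),2^j\}-u(x)\ge\min\{b-a,a\}.
\]
With $\xi:=b/a-1$, the $j$-th term of the sum is therefore at least $4^{-p}\min\{\xi^p,\xi^{p-1}\}$. Since $p>1$, this is at least $c\,(\log(1+\xi))^p=c\,|g_{xy}|^p$, which proves~\eqref{logine}.

Now $g=0$ on $\{u<1\}$ and $g=N\log2$ on $\{u\ge h\}$. By~\eqref{lowset}, Lemma~\ref{soblem} and~\eqref{logine},
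\[
\gamma\eta|B_3|^2(N\log2)^p\le\iint_{B_3\times B_3}|g_{xy}|^p\,dx\,dy
\le C\iint_{B_3\times B_3}|g_{xy}|^p\,d\mu\le C(N+1).
\]
As $p>1$, this bounds $N$.
\end{proof}

\begin{theorem}[\bfseries H\"older continuity of almost minimizers]\label{almhol}
Let $u$ be an almost minimizer in $B_{2R}(x_0)$ with defect $d$. Then, for some $\alpha=\alpha(n,s_0,p,\Lambda)\in(0,1)$,
\[
[u]_{C^\alpha(B_R(x_0))}\le\frac C{R^\alpha}\Big(\|u\|_{L^\infty(B_{2R}(x_0))}+\Tail(u;x_0,2R)+d\Big).
\]
\end{theorem}

\begin{proof}
We may assume that $R=1$ and that the sum in parentheses is at most $1$. Fix $z\in B_1(x_0)$ and move $z$ to the origin. Then $|u|\le1$ in $B_1$. Also $\Tail(u;0,1)\le C$, because $|y|\ge|y-x_0|/2$ outside $B_2(x_0)$.

For $j\ge0$, let $r:=2^{-j}$ and $\omega_j:=\osc_{B_r}u$. One of the functions $u-\inf_{B_r}u$ and $\sup_{B_r}u-u$ is at least $\omega_j/2$ on at least half of $B_{3r/4}$. Call it $v$. It is non-negative in $B_r$ and is an almost minimizer there with defect $r^{s_0}$. Moreover,
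\[
\inf_{B_{r/2}}v\le\omega_j-\omega_{j+1},\qquad
v_-\le\omega_{j-i}-\omega_j\ \text{ in }B_{2^ir}\ \ (1\le i\le j),\qquad
v_-\le|u|+1\ \text{ in }\R^n .
\]
We apply Lemma~\ref{growlem} to $v$, splitting the tail into dyadic annuli and the complement of $B_1$. This gives
\begin{equation}\label{rec}
\omega_j\le C_1\bigg[\omega_j-\omega_{j+1}
+\Big(\sum_{i=1}^j2^{-is_0p}(\omega_{j-i}-\omega_j)^{p-1}\Big)^{\frac1{p-1}}+2^{-js_0}\bigg].
\end{equation}
Choose $\alpha\in(0,s_0]$ so small and $M\ge2$ so large that
\begin{equation}\label{choice}
C_1\bigg[1-2^{-\alpha}
+\Big(\sum_{i=1}^\infty2^{-is_0p}(2^{\alpha i}-2^{-\alpha})^{p-1}\Big)^{\frac1{p-1}}+\frac1M\bigg]<\frac12 .
\end{equation}
This is possible by dominated convergence, as the $i$-th term of the series is at most $2^{-is_0}$.

We claim that $\omega_j\le M2^{-\alpha j}$ for all $j$. This holds for $j=0$. Suppose that it holds up to $j$ and fails for $j+1$, and put $m:=M2^{-\alpha j}$. Then
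\[
\omega_j\ge\omega_{j+1}>2^{-\alpha}m\ge\frac m2,\qquad
\omega_{j-i}\le2^{\alpha i}m\ \ (0\le i\le j),\qquad
2^{-js_0}\le\frac mM .
\]
Inserting these bounds in~\eqref{rec} and dividing by $m$ contradicts~\eqref{choice}.

Thus $\osc_{B_\ell(z)}u\le C\ell^\alpha$ for all $z\in B_1(x_0)$ and $\ell\le1$. Together with $|u|\le1$, this gives $|u(x)-u(y)|\le C|x-y|^\alpha$ for all Lebesgue points $x,y\in B_1(x_0)$.
\end{proof}

\subsection{Harnack inequality}

\begin{theorem}[\bfseries Harnack inequality for almost minimizers]\label{almhar}
Let $r_0=+\infty$. Let $u$ be an almost minimizer in $B_{2R}(x_0)$ with defect $d$, and suppose that $u\ge0$ in $B_{2R}(x_0)$. Then
\[
\sup_{B_R(x_0)}u\le C\Big(\inf_{B_R(x_0)}u+\Tail(u_-;x_0,R)+d\Big).
\]
\end{theorem}

\begin{proof}
We may assume that $B_{2R}(x_0)=B_4$ and that the sum in parentheses is at most $1$. We must show that $u\le C$ in $B_2$. By Theorem~\ref{almhol}, applied in smaller balls, $u$ is continuous in $B_4$. Since $u_-$ vanishes in $B_4$, and $|y-z|\ge|y|/4$ for $z\in B_3$ and $y\notin B_4$, we have
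\[
\T(u_-)+\Tail(u_-;0,4)+\Tail(u_-;z,r)\le C\qquad\text{for }z\in B_3,\ r\le1 .
\]

We first bound $m(r):=\inf_{B_r(z)}u$ for $z\in B_3$. The set $B_{1/2}(z)\cap B_3$ contains a ball of radius $1/4$. Hence Lemma~\ref{growlem} in $B_4$, with $h=m(1/2)$ and $\gamma=12^{-n}$, gives $m(1/2)\le C$. For $r\le1/2$, the same lemma in $B_{2r}(z)$, with $h=m(r/2)$ and $\gamma=3^{-n}$, gives $m(r/2)\le C(m(r)+1)$. By induction, there is $\nu=\nu(n,s_0,p,\Lambda)$ such that
\begin{equation}\label{infbd}
\inf_{B_r(z)}u\le Cr^{-\nu}\qquad\text{for }z\in B_3,\ r\le1/2 .
\end{equation}
We enlarge $\nu$ so that $\nu\ge n/(p-1)$.

Next we bound the tail of $u$. By Lemma~\ref{growlem} in $B_4$, there is a constant $k=k(n,s_0,p,\Lambda)$ such that $k\ge d+\Tail(u_-;0,4)$ and the set $A:=B_3\cap\{u<k/2\}$ has measure at least $|B_3|/2$. If $\sup_{B_4}u<k$, we are done. Otherwise, let $w$ be given by Lemma~\ref{levlem}(i). For $x\in A$ and any $y\in\R^n$ with $u(y)>k$, we have
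\[
w_{xy}\ge\frac k2,\qquad|u_{xy}|\ge\frac{u(y)}2,\qquad K(x,y)\ge\frac{c\,(1-s)}{(1+|y|)^{n+sp}} .
\]
The last bound uses $r_0=+\infty$. Hence $\T(u\chi_{\{u>k\}})\le C$. As $|u|\le k+u_-$ on $\{u\le k\}$, we get $\T(u)\le C$. If $z\in B_3$, $\ell\le1$ and $|y-z|\ge\ell$, then $1+|y|\le5|y-z|/\ell$. Therefore
\begin{equation}\label{tailbd}
\Tail(u;z,\ell)\le C\ell^{-\frac n{p-1}}\le C\ell^{-\nu}\qquad\text{for }z\in B_3,\ \ell\le1 .
\end{equation}

Finally, let $z\in B_3$ be a maximum point of $(3-|x|)^\nu u(x)$ on $\overline{B_3}$, and let $\ell:=(3-|z|)/3$. Then $u\le2^\nu u(z)$ in $B_\ell(z)$. By Theorem~\ref{almhol} in $B_\ell(z)$ and by~\eqref{tailbd},
\[
\osc_{B_{\theta\ell}(z)}u\le C_2\,\theta^\alpha\big(u(z)+\ell^{-\nu}\big)\qquad\text{for }0<\theta\le1/2 .
\]
Fix $\theta$ with $C_2\theta^\alpha\le1/2$. Then~\eqref{infbd} gives
\[
u(z)\le\inf_{B_{\theta\ell}(z)}u+\osc_{B_{\theta\ell}(z)}u\le\frac{u(z)}2+C\ell^{-\nu},
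\]
so $\ell^\nu u(z)\le C$. For $x\in B_2$ we conclude that $u(x)\le(3-|x|)^\nu u(x)\le(3\ell)^\nu u(z)\le C$.
\end{proof}

\section{Applications to minimizers and solutions}\label{appsec}

Let $u$ be as in Section~\ref{mainsec}. If $w\in W^{s,p}(\R^n)$ vanishes outside a ball $B\Subset\Omega$, then
\begin{equation}\label{comp}
\I(u,w)\le
\begin{cases}
\displaystyle 2p\int_{\{w\ne0\}}\big(|F(x,u)|+|F(x,u-w)|\big)\,dx&\text{in case (a)},\\[4mm]
\displaystyle 2p\int_B|f(x,u)|\,|w|\,dx&\text{in case (b)}.
\end{cases}
\end{equation}
To see this, we may assume that the right-hand side is finite. In case (a), we use $\E(u)\le\E(u-w)$. In case (b), we test the equation with $w$ and use the convexity inequality
\[
|u_{xy}|^p-|u_{xy}-w_{xy}|^p\le p\,|u_{xy}|^{p-2}u_{xy}w_{xy}.
\]

\begin{proof}[Proof of Theorem~\ref{boundthm}]
Here $C$ may depend on all the quantities listed in the statement. Fix $z\in B_R(x_0)$ and $r:=\min\{R,r_0\}/8$, so that $B_{4r}(z)\subset B_{2R}(x_0)$. For $T\ge1$ and either choice of sign, let $U:=\pm u(z+r\,\cdot)/T$. Then
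\[
\int_{B_4}|U|^\lambda\,dx\le CT^{-\lambda}\qquad\text{and}\qquad\T(U)\le C .
\]
The second bound follows from H\"older's inequality in $B_{2R}(x_0)$ and from the bound on the tail outside.

Let $w\in W^{s,p}(\R^n)$ satisfy $0\le w\le(U-1)_+\chi_{B_4}$. On $\{w>0\}$ we have $U>1$, and both $w$ and $U-w$ lie in $[0,U]$. By~\eqref{scale}, \eqref{comp} and the growth of $F$ or $f$,
\[
\I(U,w)\le CT^{-p}\int_{\{w>0\}}(TU)^q\,dx\le CT^{q-p}\int_{\{w>0\}}U^\lambda\,dx .
\]
So Proposition~\ref{barprop} applies to $U$ with $G=CT^{(q-p)_+}$. Since $(q-p)_+<\lambda-p$, we have $T^{-\lambda}G^{\lambda/(\lambda-p)}\to0$ as $T\to\infty$. Thus the smallness condition in part (ii) holds for some $T$ depending only on the listed quantities. Using both signs, we get $|u|\le2T$ in $B_{3r}(z)$. As $z\in B_R(x_0)$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{holthm} and~\ref{harthm}]
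In both theorems, the ball $B:=B_{2R}(x_0)$ is compactly contained in $\Omega$ and has radius at most $r_0/2$. Let $w$ be as in Definition~\ref{almdef}.

In case (a), inequality~\eqref{comp} gives $\I(u,w)\le4pM_F|\{w\ne0\}|$. We define $d$ by $d^p=4pM_F(2R)^{sp}$. In case (b), we define $d$ by $d^{p-1}=2pM_f(2R)^{sp}$, and~\eqref{comp} gives
\[
\I(u,w)\le(2R)^{-sp}\int_Bd^{p-1}|w|\,dx\le(2R)^{-sp}\int_{\{w\ne0\}}\big(d^p+|w|^p\big)\,dx .
\]
In either case, $u$ is an almost minimizer in $B$ with defect $d\le C\F$. Theorems~\ref{almhol} and~\ref{almhar} now give the two results.
\end{proof}

\end{document}
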